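# The free-boundary Euler–Fourier system: existence uniform in the heat conductivity and the Mach number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu and Wang proved local well-posedness and the low Mach number limit for the free-boundary Euler–Fourier system with a fixed heat conductivity $\mu>0$. We prove that their solutions exist, with uniform bounds, on a time interval independent of both the Mach number $\lambda\in(0,1]$ and the conductivity $\mu\in(0,1]$. We work at the same $H^4$ level, allow large temperature variations, and assume no relation between $\lambda$ and $\mu$. As $\mu\to0$ the solutions converge, with a rate, to a free-boundary Euler flow. We also show that the estimate of Gu and Wang cannot itself hold uniformly in $\mu$.

## 1. Introduction

### 1.1 The problem

Let $\Omega=\mathbb T^2\times(0,1)$, with boundary $\Sigma$ and outer normal $N$. Put $d=x_3(1-x_3)$ and $\bar\partial=(\partial_1,\partial_2)$. For a flow map $\eta(t):\Omega\to\mathbb T^2\times\mathbb R$ set
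$$J=\det\nabla\eta,\quad A=(\nabla\eta)^{-T},\quad a=JA,\quad G=JA^TA,\quad \nabla_A=A\nabla,\quad \mathcal L=\operatorname{div}(G\nabla\,\cdot)=J\Delta_A .$$
In Lagrangian coordinates, an inviscid, heat-conducting polytropic gas with an insulated free surface satisfies
$$
\begin{gathered}
\eta_t=v,\qquad mv_t+a\nabla\pi=0,\qquad qJ=Rm\theta,\qquad c_pm\theta_t-Jq_t=\mu\mathcal L\theta,\\
q=\bar p+\lambda^2\pi,\qquad\qquad \pi=0\ \text{ and }\ G\nabla\theta\cdot N=0\ \text{ on }\Sigma .
\end{gathered}\tag{1.1}
$$
Here $R,c_v,\bar p>0$ are fixed, $c_p=c_v+R$, and $m=q_0J_0/(R\theta_0)$ is independent of time. This is the Mach-scaled system of [GW], with the continuity equation integrated.

Time derivatives at $t=0$ are computed from the equations. The compatibility conditions are
$$\partial_t^j\pi(0)=0,\qquad \partial_t^j(G\nabla\theta\cdot N)(0)=0\quad\text{on }\Sigma,\qquad 0\le j\le3.\tag{1.2}$$

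### 1.2 Known results

Let
$$\mathcal E=\|(\eta,\theta)\|_{H^4}+\|\bar\partial^4\eta\cdot aN\|_{L^2(\Sigma)}+\sum_{j=0}^4\|\partial_t^j(q,v)\|_{H^{4-j}}+\sum_{j=1}^3\|\partial_t^j\theta\|_{H^{5-j}}+\|\partial_t^4\theta\|_{L^2}.$$
Call a solution *strong* if $\mathcal E\in L^\infty_t$ and $\partial_t^4\theta\in L^2_tH^1$. We use the following result without reproving it.

**Theorem (Gu–Wang [GW, Theorem 2.2]).** *Fix $\lambda,\mu>0$. Suppose that $\eta_0$ is a diffeomorphism onto its image, $\mathcal E(0)<\infty$, (1.2) holds, $J_0,q_0,\theta_0\ge c_0>0$, and $-\partial_N\pi_0>c_0$ on $\Sigma$. Then there is a unique strong solution, for a time bounded below in terms of $\lambda,\mu,c_0$ and $\mathcal E(0)$.*

The dependence of the time on the data is given in the proof of [GW, Theorem 4.7]. The case $\lambda\ne1$ follows by rescaling.

For fixed $\mu$ and well-prepared data, [GW, Theorem 2.4] gives a time independent of small $\lambda$ and justifies the limit $\lambda\to0$. Both proofs use the elliptic gain $\theta_t\in H^4$, which degenerates as $\mu\to0$. To my knowledge these are the best results for (1.1). The closest other results fall into two groups.

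* **Heat conduction without a free boundary.** Alazard [Al] obtained estimates uniform in the Mach, Reynolds and Péclet numbers in the absence of boundaries. In fixed domains, Y. Wang [W] treated the vanishing dissipation limit of viscous flows at fixed Mach number. Sun [S] obtained estimates uniform in all three numbers, even for ill-prepared data. He uses at least seven conormal derivatives and requires the viscosity to be asymptotically a specific multiple of the conductivity, which excludes inviscid conducting fluids.
* **Free boundaries.** Trakhinin [T] proved local existence for $\mu=0$. The singular limits in [LL, LZh, MRS, MWX] and the recent Hadamard theory of Luo and Zhang [LZ] concern barotropic fluids. Luo and Zeng [LZe] proved a priori estimates for $\lambda=0$, with fixed $\mu$ and prescribed boundary temperature.

### 1.3 New results

Let $I$ be the value at $t=0$ of
$$
\begin{aligned}
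&\|(\eta,v)\|_{H^4}+\|\bar\partial^4\eta\cdot aN\|_{L^2(\Sigma)}+\|v_t\|_{H^3}+\lambda\|v_{tt}\|_{H^1}+\lambda^2\|(\partial_t^3v,\partial_t^4v)\|_{L^2}\\
&\qquad+\sum_{j=0}^2\|\partial_t^j(\theta,q)\|_{H^{4-j}}+\lambda\|\partial_t^4(\theta,q)\|_{L^2}+\sqrt\mu\,\|\Delta_A\theta\|_{H^3}.
\end{aligned}
$$
Call the data **$K$-admissible** if $\mathcal E(0)<\infty$, (1.2) holds, $\eta_0$ is an embedding with $K$-Lipschitz inverse, and
$$I\le K,\qquad J_0,q_0,\theta_0\ge 1/K,\qquad -\partial_N\pi_0\ge1/K\ \text{ on }\Sigma .$$
No bound on $\mathcal E(0)$ is assumed.

Every term of $I$ except the last is controlled by the initial energy $\mathcal E^\lambda(0)$ of [GW, Theorem 2.4]. For fixed $\mu$ the last term is too, by the temperature equation. So at fixed $\mu$ the data of both theorems of [GW] are covered.

**Theorem A.** *For every $K$ there are $T_0,C>0$ with the following property. For all $(\lambda,\mu)\in(0,1]^2$ and all $K$-admissible data, the strong solution exists on $[0,T_0]$, each $\eta(t)$ is an embedding, and*
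$$
\begin{gathered}
\|(\eta,v,\pi,\theta)(t)\|_{W^{1,\infty}}+\|\nabla\eta(t)\|_{C^{1/4}}+\|\theta_t(t)\|_{L^\infty}+\|\nabla\pi_t\|_{L^2(0,T_0;L^\infty)}\le C,\\
J,q,\theta\ge 1/C,\qquad \pi\ge d/C\ \text{ where } d\le 1/C .
\end{gathered}\tag{1.3}
$$
*In the labels of Lemma 2.2, the fourth-order norms (2.6) and (2.7) satisfy $\sup_{[0,T_0]}E+\int_0^{T_0}H^2\le C$.*

By the *Euler problem* we mean (1.1) with $\mu=0$ and no boundary condition on $\theta$. For $\lambda>0$ it is the non-isentropic compressible free-boundary problem. For $\lambda=0$ it is the inhomogeneous incompressible one.

**Theorem B.** *Let $(\lambda_n,\mu_n)\to(\lambda_0,0)$ with $\lambda_0\in[0,1]$, and let $K$-admissible data $(\eta_0^n,v_0^n,q_0^n,\theta_0^n)$ converge in $L^2$. After decreasing $T_0=T_0(K)$, the whole sequence $(\eta,\nabla\eta,v,\pi,\theta)_n$ converges uniformly on $[0,T_0]\times\overline\Omega$. The limit is the unique solution satisfying (1.3) of the Euler problem with Mach number $\lambda_0$ and the limiting data.*

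*In Eulerian variables, write $(\Omega_t,u,\pi,\rho)$ for the domain, velocity, pressure and density of the $n$-th solution, and use primes for the limit. Set*
$$\mathcal D=\int_{\Omega_t\cap\Omega_t'}\big(|u-u'|^2+\lambda_0^2|\pi-\pi'|^2+|\rho-\rho'|^2\big)+\int_{\Omega_t\setminus\Omega_t'}\pi+\int_{\Omega_t'\setminus\Omega_t}\pi' .$$
*For large $n$ all the integrands are nonnegative, and*
$$\sup_{[0,T_0]}\mathcal D\le C\big(\mathcal D(0)+\mu_n+|\lambda_n^2-\lambda_0^2|\big).\tag{1.4}$$

**Proposition C.**

1. *There are families of data, smooth in $(\lambda^2,\mu)\in[0,1]^2$, that are $K$-admissible for one $K$ and all $(\lambda,\mu)\in(0,1]^2$. The ratio $\max\theta_0/\min\theta_0$ can be arbitrarily large.*
2. *Let $\lambda=1$. There is $K$ such that, for every $T\in(0,T_0]$, some smooth data independent of $\mu$ are $K$-admissible with $\mathcal E(0)\le K$ for all $\mu\in(0,1]$, and yet $\|\theta\|_{L^2(0,T;H^2)}\to\infty$ as $\mu\to0$.*

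By part 2, the norm $\mathcal E$ must be replaced by one with fewer normal derivatives. As in [GW], the reference domain is a slab and the data are well prepared when $\lambda\to0$. Ill-prepared data are not treated.

### 1.4 Method

The main difficulty is the estimate of $\bar\partial^4v$. It involves $\bar\partial^4\theta_t$, for which we have no uniform bound. In §5.3 we split this term into three parts:

* a part that enters a symmetric energy;
* a part bounded by maximal regularity;
* the divergence of a field tangent to $\Sigma$, which is absorbed into the velocity.

The splitting rests on an elliptic estimate that does not involve $\mu$ (Lemma 5.2).

We also use Alinhac's good unknown [A], and we combine tangential estimates with a maximum principle as in [MR]. Correcting the velocity by a thermal term is in the spirit of [Al]. The comparison on $\Omega_t\cap\Omega_t'$ adapts [IPTT]; see also [LZ].

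## 2. Preliminaries

### 2.1 Norms and products

Let $\|f\|_s$ and $|f|_s$ be the norms of $L^2_{x_3}H^s(\mathbb T^2)$ and $L^\infty_{x_3}H^s(\mathbb T^2)$. **These count horizontal derivatives only.** Write $\|f\|=\|f\|_0$, and let $\|f\|_\infty$ be the $L^\infty(\Omega)$ norm. For $k\ge1$ put
$$\|f\|_{k,1}=\|f\|_k+\|\partial_3f\|_{k-1},\qquad [f]_k=\|f\|_k+\|f\|_{L^\infty_{x_3}W^{k-1,4}(\mathbb T^2)},$$
with $\|f\|_{0,1}=[f]_0=\|f\|$. Finally, put
$$[\![f]\!]=[f]_3+\|\partial_3f\|_1+\|\sqrt d\,\partial_3f\|_2 .$$

**Lemma 2.1.** *The following inequalities hold.*

*(i) $\|f\|_\infty\lesssim[f]_2$, $\ [f]_k\lesssim\|f\|_{k,1}$, $\ [\![f]\!]\lesssim\|f\|_{3,1}$, and*
$$|f|_{1/2}^2\lesssim\|f\|_1(\|f\|+\|\partial_3f\|),\quad |f|_2^2\lesssim\|f\|_2\|f\|_{3,1},\quad |\sqrt d f|_2^2\lesssim\|f\|_2(\|f\|_2+\|d\partial_3f\|_2).$$

*(ii) If $k\le\min(k_1,k_2)$ and $k_1+k_2\ge k+2$, then*
$$[fg]_k\lesssim[f]_{k_1}[g]_{k_2},\qquad \|fg\|_{k,1}\lesssim\|f\|_{k_1,1}\|g\|_{k_2,1}.$$
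*If also $k<k_1$, then $\|fg\|_k\lesssim[f]_{k_1}\|g\|_{k_2}$. Moreover $[\![fg]\!]\lesssim[\![f]\!][\![g]\!]$.*

*(iii) $\|fg\|_k\lesssim\|f\|_\infty\|g\|_k+\|g\|_\infty\|f\|_k$.*

*(iv) If $f|_\Sigma=0$, then $|f/\sqrt d|_2\lesssim\|\partial_3f\|_2$. Also $\|f/d\|_{L^\infty_{x_3}X}\lesssim\|\partial_3f\|_{L^\infty_{x_3}X}$ for any Sobolev space $X$ on $\mathbb T^2$.*

*Proof.* Parts (i) and (iv) follow from the fundamental theorem of calculus in $x_3$ and the embeddings $H^{1/2}\subset L^4$ and $W^{1,4}\subset L^\infty$ on $\mathbb T^2$.

For (ii), Leibniz' rule reduces the bounds on $[fg]_k$ and $\|fg\|_k$ to multiplication by an $L^\infty$ function and to the inclusion $L^\infty_{x_3}L^4\cdot L^2_{x_3}L^4\subset L^2$. The other two bounds follow by applying the bound on $\|fg\|_k$ to $f\partial_3g$ and $g\partial_3f$.

Part (iii) is Moser's inequality at each fixed $x_3$. ∎

The same arguments show that smooth functions preserve bounds in $[\cdot]_2$, $[\cdot]_3$, $\|\cdot\|_{3,1}$ and $[\![\cdot]\!]$.

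We write $[D;f,g]=D(fg)-fDg-gDf$. For a horizontal derivative $D$ of order four, (ii) gives
$$\|[D;f,g]\|\lesssim[f]_3[g]_3.\tag{2.1}$$

### 2.2 Mass labels

From now on, implicit constants depend only on $K,R,c_v,\bar p$.

**Lemma 2.2.** *There is a diffeomorphism $\psi$ of $\overline\Omega$, equal to the identity on $\Sigma$, with $\|\psi^{\pm1}\|_{H^4}\lesssim1$ and $\det\nabla\psi=m/\bar m$, where $\bar m=\int_\Omega m$.*

*Proof* (following [DM]). We have $\|m\|_{H^3}\lesssim1$ and $m\gtrsim1$. The Stokes system provides a right inverse $\mathcal B$ of the divergence, mapping mean-zero functions in $H^k$ to $H^{k+1}\cap H^1_0$.

Mollify and normalize $m$ to get a smooth $m_\varepsilon$ such that $f=m/m_\varepsilon-1$ has mean zero and is small in $H^2$. The map
$$u\mapsto\mathcal B\big(f-\det(\mathrm{Id}+\nabla u)+1+\operatorname{div}u\big)$$
is a contraction on a small ball of $H^3\cap H_0^1$. By Moser's inequality its iterates stay bounded in $H^4$. The fixed point gives a diffeomorphism $\psi_1=\mathrm{id}+u$ that pushes the density $m$ forward to $m_1=m_\varepsilon\circ\psi_1^{-1}\in H^4$.

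Next, the time-one flow of the $H^4$ field $\mathcal B(m_1-\bar m)/((1-\tau)m_1+\tau\bar m)$ pushes $m_1$ forward to $\bar m$. Compose the two maps. ∎

Compose all unknowns with $\psi^{-1}$, and divide $q,\pi,\bar p,\mu$ by $\bar m$. Admissibility and (1.3) are preserved up to constants. Hence **we assume $m=1$ in §§2.3–6**, with $\kappa:=\mu/c_p\lesssim1$.

### 2.3 Identities and the main norms

The letter $F$ denotes any smooth tensor-valued function of $\nabla\eta$ on $\{J>0\}$. Set
$$\Phi=G\nabla\theta,\qquad P=\theta_0+\frac1{c_p}\int_0^tJq_t,\qquad s=\theta_t-P_t,\qquad \omega=\operatorname{curl}\big((\nabla\eta)^Tv\big),\qquad b=-\frac{\partial_N\pi}{J}\Big|_\Sigma .$$
The equations and Piola's identity give
$$s=\kappa\operatorname{div}\Phi,\qquad\Phi_3|_\Sigma=0,\tag{2.2}$$
$$\nabla\pi=-a^{-1}v_t,\qquad J_t=a:\nabla v,\qquad-\operatorname{div}(a^Ta\nabla\pi)=J_{tt}-a_t:\nabla v,\tag{2.3}$$
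$$\omega_t=-\nabla J\times\nabla\pi=-(R/q)\nabla\theta\times\nabla\pi.\tag{2.4}$$
Modulo $\bar\partial v$, the quantities $\omega_2,-\omega_1,J_t$ are the scalar products of $\partial_3v$ with $\partial_1\eta$, $\partial_2\eta$, $\partial_1\eta\times\partial_2\eta$. Therefore
$$\nabla v=F\,y,\qquad y=(\bar\partial v,J_t,\omega),\tag{2.5}$$
and conversely $y=F\nabla v$.

Define
$$E=1+\|v\|_4+\|\bar\partial^4\eta\cdot aN\|_{L^2(\Sigma)}+[\![\omega]\!]+\|\theta_{ttt}\|+\lambda^2\|\partial_t^4v\|+\lambda\|\partial_t^4(\theta,q)\|,\tag{2.6}$$
$$
\begin{aligned}
H={}&1+\|(v,v_t)\|+[\![\nabla v]\!]+[\nabla v_t]_2+\|v_{tt}\|_{2,1}+\lambda\|v_{ttt}\|_{1,1}+\lambda^2\|\partial_t^4v\|\\
&+\sum_{j=0}^3\|\partial_t^j(\theta,q)\|_{4-j,1}+\lambda\|\partial_t^4(\theta,q)\|+\|d\partial_3\nabla\theta\|_2 .
\end{aligned}\tag{2.7}
$$
For a strong solution, both are bounded functions of time.

In §§3–5 we consider a strong solution on $[0,T]$, $T\le1$, such that
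$$\int_0^TH^{3/2}\le\delta,\tag{2.8}$$
where $\delta=\delta(K)\le1$ is small. In particular $\int_0^TH\le\delta$. We put $M=\|H\|_{L^2(0,T)}$.

## 3. Lower-order bounds

**Lemma 3.1.** *On $[0,T]$, $\eta$ is an embedding, $J,q,\theta,b\gtrsim1$, and $\pi\gtrsim d$ in a fixed neighbourhood of $\Sigma$. Moreover*
$$\|v\|_{3,1}+\|v_t\|_{2,1}+\lambda\|v_{tt}\|_{1,1}+\lambda^2\|v_{ttt}\|+[\nabla\pi]_2+\lambda\|\nabla\pi_t\|_1\lesssim1,\tag{3.1}$$
$$\sum_{j=0}^2\|\partial_t^j(\theta,q,J)\|_{3-j,1}+\|\nabla(\theta,q,J)\|_\infty+\sqrt\mu\,[\nabla\theta_t]_1\lesssim1,\tag{3.2}$$
$$[\![F]\!]+[F_t]_2+[F_{tt}]_1+\lambda\|F_{ttt}\|\lesssim1,\qquad\|F_{ttt}\|\lesssim1+\|\nabla v_{tt}\|,\tag{3.3}$$
$$[\![F_t]\!]+[F_{tt}]_2+\|F_{ttt}\|_1+\lambda\|\partial_t^4F\|+[\![\nabla\pi]\!]+[\nabla\pi_t]_2\lesssim H.\tag{3.4}$$

*Proof.* Integration in time bounds $[\![\nabla\eta]\!]$, $[\nabla v]_2$, the norms of $v$ in (3.1), and $\|\partial_t^j(\theta,q)\|_{3-j,1}$ for $j\le2$. For small $\delta$ it also preserves the embedding property and the lower bounds on $J,q,\theta$.

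Lemma 2.1, applied to $J=R\theta/q$ and $\nabla\pi=-a^{-1}v_t$, then bounds the sum in (3.2) and the pressure terms in (3.1) and (3.4). In particular $\int_0^T\|\nabla\pi_t\|_\infty\lesssim\delta$. Since $\|\pi_0\|_{C^2}\lesssim1$, the lower bounds on $b$ and $\pi$ follow.

The vector $g=\nabla_A\theta$ satisfies, componentwise,
$$g_t-\kappa\mathcal Lg=(s/J)\nabla_AJ+\nabla_AP_t-(\nabla_Av_k)g_k .$$
The right side is bounded by $CH(1+\|g\|_\infty)$. On $\Sigma$, the condition $\Phi_3=0$ gives $|g|\lesssim|\bar\partial\theta|\lesssim\|\theta\|_{3,1}\lesssim1$. The weak maximum principle and Gronwall's lemma give $\|g\|_\infty\lesssim1$. Hence $\|\nabla(\theta,q,J)\|_\infty\lesssim1$.

By (2.4) and Lemma 2.1(iii),
$$\|\omega_t\|_\infty+\|\omega_t\|_2\lesssim1.\tag{3.5}$$
So $[y_t]_1\lesssim1$, and (2.5) gives $[\nabla v_t]_1\lesssim1$. The chain rule now yields (3.3) and (3.4).

Finally, $\|\Phi_t\|_1\lesssim1$, and $\kappa\|\partial_3\partial_t\Phi_3\|\lesssim1$ by (2.2). Lemma 2.1(i) gives $\sqrt\mu\,[\partial_t\Phi_3]_1\lesssim1$. Differentiating $\nabla\theta=F\,(\bar\partial\theta,\Phi_3)$ in time completes (3.2). ∎

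We use these bounds below without further comment. With Lemma 2.1 they imply
$$
\begin{aligned}
\|\partial_t^jJ\|_{4-j,1}&\lesssim1+\|\partial_t^j(\theta,q)\|_{4-j,1}&&(0\le j\le3),\\
\|\partial_t^jP\|_{4-j,1}&\lesssim1+\|\partial_t^jq\|_{4-j,1}&&(1\le j\le3),\\
\|q_{ttt}\|_{1,1}&\lesssim1+\lambda^2\|\partial_t^4v\|,\\
\|J_{ttt}\|+\lambda\|\partial_t^4J\|&\lesssim E.
\end{aligned}\tag{3.6}
$$
The third line uses $\nabla q=-\lambda^2a^{-1}v_t$ and Poincaré's inequality. We also have $\|s\|_\infty\lesssim1$ and $\|s_t\|_\infty+\|\nabla P_t\|_\infty\lesssim H$.

## 4. Control of $H$ by $E$

**Lemma 4.1.** *At each time, for $k=0,1$,*
$$
\begin{aligned}
\|\nabla\pi\|_3+\|v_t\|_{3,1}&\lesssim1+\|J_{tt}\|_2,\\
\|\nabla\pi_t\|_{k+1}+\|v_{tt}\|_{k+1,1}&\lesssim1+\|J_{ttt}\|_k,\\
\lambda\|\nabla\pi_{tt}\|_1+\lambda\|v_{ttt}\|_{1,1}&\lesssim1+\lambda\|\partial_t^4J\|.
\end{aligned}
$$

*Proof.* Let $Z=\partial_t^j\bar\partial^\alpha$ with $j\le2$ and $j+|\alpha|\le3$, and put $f=a_t:\nabla v$. Apply $Z$ to the last equation of (2.3) and test with $Z\pi\in H_0^1$. If $\alpha\neq0$, move one horizontal derivative from the right side onto $Z\pi$. This gives
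$$\|\nabla Z\pi\|\lesssim\|[Z,a^Ta]\nabla\pi\|+\|\partial_t^j(J_{tt}-f)\|_{(|\alpha|-1)_+}.$$
By (3.3), $\|f\|_2+\|f_t\|_1+\lambda\|f_{tt}\|\lesssim1$. For $j=0,1,2$ the commutator is bounded, respectively, by a constant times
$$1,\qquad 1+\|\nabla\pi_t\|_{|\alpha|-1},\qquad\lambda^{-1}+\|\nabla\pi_{tt}\|_{|\alpha|-1}.$$
The pressure terms here are absent when $\alpha=0$. Induction on $|\alpha|$ proves the pressure bounds. The relation $v_t=-a\nabla\pi$ then bounds the horizontal derivatives of $v_t,v_{tt},v_{ttt}$.

For the normal derivatives, differentiate (2.5) in time. The terms in which $\partial_t$ falls on $F$ are $O(1)$ in the required weighted norms, by (3.3). It remains to use (3.5) and
$$\|\omega_{tt}\|_k\lesssim1+\|\nabla\pi_t\|_{k+1},\qquad\lambda\|\omega_{ttt}\|\lesssim1+\lambda\|\nabla\pi_{tt}\|.$$
These follow from $\omega_t=-\nabla J\times\nabla\pi$. Two terms need the fact that each product in a cross product of gradients contains a horizontal derivative:
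$$\|\nabla J\times\nabla\pi_t\|_1\lesssim[\bar\partial J]_2\|\nabla\pi_t\|_1+\|\nabla J\|_1[\bar\partial\pi_t]_2\lesssim\|\nabla\pi_t\|_2,$$
$$\|\nabla J_t\times\nabla\pi_t\|\lesssim[\bar\partial J_t]_1\|\nabla\pi_t\|_1+\|\nabla J_t\|_1[\bar\partial\pi_t]_1\lesssim\lambda^{-1}.$$
The other terms are covered directly by Lemma 2.1(ii) and $\|\nabla J\|_\infty\lesssim1$. ∎

**Lemma 4.2.** *Let $\mathfrak n(u)=\|u\|_3+\|d\partial_3u\|_2$. Then $\mathfrak n(\nabla P)\lesssim1+\|v_t\|_{3,1}$.*

*Proof.* Integration by parts in time gives
$$c_p\nabla P=c_p\nabla\theta_0+J\nabla q\Big|_0^t+\int_0^t\Big(\frac{Rq_t}q\nabla\theta-\frac{\theta_t}\theta J\nabla q\Big).$$
Since $J\nabla q=-\lambda^2(\nabla\eta)^Tv_t$, we have $\mathfrak n(J\nabla q)\lesssim\|v_t\|_{3,1}$.

Both products under the integral have the form $fu$, with
$$\|f\|_{2,1}+\|u\|_\infty+\|u\|_2\lesssim1,\qquad\|f\|_{3,1}+\mathfrak n(u)\lesssim H.$$
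Thus $\|fu\|_3\lesssim H$. By Lemma 2.1(i),
$$\|d\partial_3(fu)\|_2\lesssim|f|_2\|d\partial_3u\|_2+\|\partial_3f\|_2|du|_2\lesssim H^{3/2}.$$
Now use (2.8). ∎

The formula for $\nabla P$ also shows that $P\in L^\infty_tH^4$ for fixed $\lambda,\mu$. This justifies the next computations.

**Lemma 4.3.** *For $0\le j\le3$,*
$$\int_0^T\|\nabla\partial_t^j\theta\|_{3-j}^2\lesssim1+\int_0^T\big(\|\nabla\partial_t^jP\|_{3-j}^2+\|\nabla v_{tt}\|^2\big).\tag{4.1}$$
*Moreover*
$$\int_0^T\|d\partial_3\nabla\theta\|_2^2\lesssim1+\int_0^T\mathfrak n(\nabla P)^2,\qquad\sup_{[0,T]}\|\partial_t^3(\theta-P)\|\lesssim1+M.\tag{4.2}$$

*Proof.* Let $Z=\partial_t^j\bar\partial^\alpha$ have order at most three. We claim that
$$\|[Z,G]\nabla\theta\|\lesssim1+\|\nabla v_{tt}\|.\tag{4.3}$$
Indeed, according as $Z''$ has order $0$, $1$ or $2$, a term $Z'G\,Z''\nabla\theta$ is bounded by
$$\|Z'G\|\|\nabla\theta\|_\infty,\qquad[Z'G]_1\|Z''\nabla\theta\|_1,\qquad\|Z'G\|_\infty\|Z''\nabla\theta\|.$$

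Put $w=\theta-P$, so that $w_t=\kappa\operatorname{div}\Phi$. Apply $Z$ and test with $Zw/\kappa$:
$$\frac{\|Zw(t)\|^2}{2\kappa}+\int_0^t\big\langle G\nabla Z\theta+[Z,G]\nabla\theta,\ \nabla Z\theta-\nabla ZP\big\rangle=\frac{\|Zw(0)\|^2}{2\kappa}.$$
If $j=0$, then $Zw(0)=0$. If $j\ge1$, then $\|Zw(0)\|\lesssim\kappa\|\partial_t^{j-1}\Phi(0)\|_{H^{4-j}}\lesssim\kappa$. This proves (4.1) and, with (3.6), the second part of (4.2).

Now let $u=\bar\partial^\alpha\partial_3w$ with $|\alpha|=k\le2$. Test its equation with $d^2u$. Since $u(0)=0$,
$$\int_0^T\big\langle d\,\bar\partial^\alpha\partial_3\Phi,\ d\nabla u+2u\nabla d\big\rangle\le0.$$
Put $z_k=\|d\partial_3\nabla\theta\|_k$ and $z_{-1}=0$. Then $\|d[\bar\partial^\alpha,G]\partial_3\nabla\theta\|\lesssim z_{k-1}$, and
$$\|d\,\partial_3G\,\nabla\theta\|_2\lesssim\|\sqrt d\,\partial_3G\|_2\,|\sqrt d\,\nabla\theta|_2\lesssim1+z_2^{1/2}.$$
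Also $\|u\|\lesssim1+\mathfrak n(\nabla P)$. Hence
$$\int_0^T z_k^2\lesssim\int_0^T\big(1+z_{k-1}^2+z_2+\mathfrak n(\nabla P)^2\big).$$
Combine the cases $k=0,1,2$ and absorb $\int z_2$. ∎

**Proposition 4.4.** $M\lesssim1+\|E\|_{L^2(0,T)}$.

*Proof.* Call a quantity *controlled* if its $L^2(0,T)$ norm satisfies this bound. We use (3.6) at each step.

1. The quantities $\|q_{ttt}\|_{1,1}$, $\|J_{ttt}\|$ and $\lambda\|\partial_t^4J\|$ are $\lesssim E$. By Lemma 4.1, so are $\|q_{tt}\|_{2,1}$, $\|v_{tt}\|_{1,1}$ and $\lambda\|v_{ttt}\|_{1,1}$.
2. By (4.1), $\|\partial_t^j(\theta,J)\|_{4-j,1}$ is controlled for $j=2,3$.
3. By Lemma 4.1, $\|q\|_{4,1}$, $\|q_t\|_{3,1}$, $\|v_t\|_{3,1}$ and $\|v_{tt}\|_{2,1}$ are controlled.
4. By Lemmas 4.2 and 4.3, $\|\theta\|_{4,1}$, $\|(\theta_t,J_t)\|_{3,1}$ and $\|d\partial_3\nabla\theta\|_2$ are controlled.
5. By (2.5) and Lemma 2.1(iii), $\|\nabla v\|_3\lesssim E+\|J_t\|_3$. Therefore $[\![\nabla v]\!]\lesssim[\![y]\!]\lesssim\|\nabla v\|_3+\|J_t\|_{3,1}+E$ is controlled.

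It remains to treat
$$[\nabla v_t]_2\lesssim1+\|v_t\|_{3,1}+\|J_{tt}\|_{2,1}+[\omega_t]_2.$$
The product $\nabla\theta\times\nabla\pi$ consists of terms $\bar\partial\theta\,\nabla\pi$ and $\partial_3\theta\,\bar\partial\pi$. Lemma 3.1 bounds every contribution to $[\omega_t]_2$ except
$$\|\bar\partial\partial_3\theta\,\bar\partial\pi\|_{L^\infty_{x_3}L^4}\le\|d\bar\partial\partial_3\theta\|_\infty\|\bar\partial\pi/d\|_{L^\infty_{x_3}L^4}\lesssim\|d\partial_3\theta\|_{3,1}.$$
Here we used Lemma 2.1(iv). The right side is controlled by step 4. ∎

## 5. Control of $E$ by $H$

We prove in this section that
$$\sup_{[0,T]}E\lesssim(1+M)^2.\tag{5.1}$$

### 5.1 A linear energy inequality

Let $B=(a^Ta)^{-1}$. Consider the system
$$
\begin{aligned}
\partial_t(BV)+\nabla Q&=f_1,\\
\partial_t\big(q^{-1}(\lambda^2JQ-R\Theta)\big)+\operatorname{div}V&=f_2,\\
\partial_t(c_p\Theta-\lambda^2JQ)-\mu\operatorname{div}(G\nabla\Theta+f_4)&=f_3.
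\end{aligned}\tag{5.2}
$$
The last equation is required against all test functions in $H^1(\Omega)$. On $\Sigma$ we impose one of two conditions:

* $Q=0$, in which case we put $h=0$;
* $Q=bh$ and $V\cdot N=h_t$.

These are understood after integration in time. The traces then exist, by (5.2).

**Lemma 5.1.** *Suppose that $V,Q,\Theta,h$ are weakly continuous in time with values in $L^2$, that $\Theta\in L^2_tH^1$, and that $f_i\in L^2_tL^2$. Then*
$$e=\|V\|^2+\lambda^2\|Q\|^2+\lambda^{-2}\|\Theta\|^2+\|h\|_{L^2(\Sigma)}^2$$
*satisfies*
$$\sup_{[0,T]}e\lesssim e(0)+\int_0^T\Big(\|f_1\|^2+\|f_2\|\|Q\|+\lambda^{-2}\|f_3\|^2+\mu\lambda^{-2}\|f_4\|^2\Big).$$

*Proof.* Divide the second equation by $\lambda$ and the third by $\lambda\theta$. In terms of $u=(V,\lambda Q,\Theta/\lambda)$, the time derivatives become $\partial_t(Su)+O(|u|)$, where
$$S=B\oplus\begin{pmatrix}J/q&-R/q\\-R/q&c_p/\theta\end{pmatrix}.$$
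The second block has determinant $Rc_v/q^2$. So $S$ is uniformly positive definite, and $\|S_t\|_\infty\lesssim1$.

Test with $u$. The first-order terms give $\int_\Sigma QV\cdot N$. This is either zero or
$$\tfrac12\tfrac{d}{dt}\int_\Sigma bh^2-\tfrac12\int_\Sigma b_th^2,\qquad|b_t|\lesssim H.$$
Since $\|\nabla\theta\|_\infty\lesssim1$, the diffusion term satisfies
$$\mu\lambda^{-2}\langle G\nabla\Theta+f_4,\nabla(\Theta/\theta)\rangle\ge-C\mu\lambda^{-2}(\|\Theta\|^2+\|f_4\|^2).$$
Gronwall's lemma and (2.8) give the result.

The testing is justified as in [LM, Chapter 3]. Multiply the equations by $1_{[0,\tau]}(t)$, convolve in time with an even mollifier, and test with the mollification of $1_{[0,\tau]}u$. The mollified $Q$ and $V$ lie in $H^1$ and $H(\operatorname{div})$, so Green's formula applies. The commutators with $S$ and $b$ vanish in the limit by Friedrichs' lemma. By weak continuity, the Dirac masses at $0$ and $\tau$ produce the energies at those times. ∎

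### 5.2 Four time derivatives

Take $V=\lambda^2a^T\partial_t^4v$, $Q=\partial_t^4q$ and $\Theta=\lambda^2\partial_t^4\theta$. Then (5.2) holds with $Q|_\Sigma=0$ and
$$
\begin{aligned}
f_1&=\lambda^2\big(\partial_t(a^{-1})\partial_t^4v-[\partial_t^4,a^{-1}]v_t\big),&
f_2&=-\lambda^2\big([\partial_t^4,a]:\nabla v+\partial_t(q^{-1}[\partial_t^4;q,J])\big),\\
f_3&=\lambda^2\big([\partial_t^4,J]q_t-J_t\partial_t^4q\big),&
f_4&=\lambda^2[\partial_t^4,G]\nabla\theta .
\end{aligned}
$$

In $f_1$ the products $F_t\partial_t^4v$, $F_{tt}v_{ttt}$, $F_{ttt}v_{tt}$ and $\partial_t^4F\,v_t$ occur. After multiplication by $\lambda^2$, each is $O(H)$ in $L^2$.

In $f_2$ and $f_3$ the leading products are $\partial_t^iX\,\partial_t^{5-i}X'$, where $i=1,2$ and each of $X,X'$ is $q$ or some $F$. They are bounded by
$$\|X_t\|_\infty\|\partial_t^4X'\|\lesssim H/\lambda\qquad\text{and}\qquad[X_{tt}]_1\|X'_{ttt}\|_1\lesssim H.$$
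Hence $\|f_2\|+\|f_3\|\lesssim\lambda H$, while $\|Q\|\le H/\lambda$.

Finally, the last bound in (3.2) gives
$$\frac{\sqrt\mu}\lambda\|f_4\|\lesssim\|\nabla\theta_{ttt}\|+[G_{tt}]_1\|\nabla\theta_{tt}\|_1+\|G_{ttt}\|_1\sqrt\mu\,[\nabla\theta_t]_1+\lambda\|\partial_t^4G\|\lesssim H.$$

The unknowns are weakly continuous by the equations. Lemma 5.1, followed by (4.2) and (3.6), yields
$$\lambda^2\|\partial_t^4v\|+\lambda\|\partial_t^4(\theta,q)\|+\|\theta_{ttt}\|\lesssim1+M.\tag{5.3}$$

### 5.3 Four horizontal derivatives

Fix $D=\bar\partial^\alpha$ with $|\alpha|=4$, and set
$$\xi=D\eta,\qquad W=a^T\xi,\qquad h=W\cdot N|_\Sigma,\qquad Q=D\pi+\xi\cdot v_t/J .$$
Then $Q=bh$ on $\Sigma$, $\|W\|\lesssim1$, and $\|W_t\|+\|Q\|\lesssim H$.

For any $F$, the remainder $r_F=DF-F'(\nabla\eta)\nabla\xi$ consists of products of the type estimated in (2.1). Thus
$$\|r_F\|\lesssim1,\qquad\|\partial_tr_F\|\lesssim H,\qquad\operatorname{div}W=DJ-r_J.\tag{5.4}$$

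**A field tangent to $\Sigma$.** On $\Sigma$, the vector $aN=\pm\partial_1\eta\times\partial_2\eta$ and its time derivative are bounded in $H^{3/2}$. Such functions are multipliers of $H^{-1/2}(\Sigma)$. The trace theorem therefore gives $\|h\|_{H^{-1/2}}\lesssim1$ and $\|h_t\|_{H^{-1/2}}\lesssim H$.

Let $W^\flat=\nabla p$, where $\Delta p=\int_\Sigma h$ in $\Omega$ and $\partial_Np=h$ on $\Sigma$. By Fourier series,
$$
\begin{gathered}
\|W^\flat\|+\|\nabla W^\flat\|_{-1}+\|\operatorname{div}W^\flat\|\lesssim1,\qquad\|W_t^\flat\|+\|\nabla W_t^\flat\|_{-1}\lesssim H,\\
|W^\flat|_0+|\nabla W^\flat|_{-1}\lesssim\|h\|_{L^2(\Sigma)}.
\end{gathered}\tag{5.5}
$$
The field $Y=(W-W^\flat)/J$ then satisfies
$$Y\cdot N=0,\qquad\|Y\|\lesssim1,\qquad\|Y_t\|+\|\operatorname{div}Y\|\lesssim H.\tag{5.6}$$

**The good unknown for the temperature.** At each time, define $U\in H^1$ by
$$\int_\Omega G\nabla U\cdot\nabla\chi=-\langle D\mathcal L\theta,\chi\rangle-\int_\Omega\mathcal L\theta\;Y\cdot\nabla\chi\qquad\text{for all }\chi\in H^1.\tag{5.7}$$
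This is solvable because $\mathcal L\theta=s/\kappa\in H^3$ and the right side vanishes on constants. Fix the additive constant so that
$$\Gamma=D\theta-Y\cdot\nabla\theta-U$$
has mean zero. By (5.7) and the last term of $I$,
$$\kappa\mathcal LU=Ds-\operatorname{div}(sY)\ \text{ in }(H^1)^*,\qquad\sqrt\kappa\,\|\nabla U(0)\|\lesssim1.\tag{5.8}$$

**Lemma 5.2.** $\|\Gamma_t\|\lesssim(1+\|h\|_{L^2(\Sigma)})H$.

*Proof. Step 1: the dual problem.* Fix $\phi\in L^2$, independent of $t$, with mean zero and $\|\phi\|=1$. Let $\chi(t)\in H^2$ solve $\mathcal L\chi=\phi$ with $G\nabla\chi\cdot N=0$. We claim that
$$[\nabla\chi]_1+[\nabla\chi_t]_1\lesssim1.\tag{5.9}$$
Since $\|\bar\partial G\|_\infty\lesssim1$, horizontal difference quotients give $\|\nabla\chi\|_1\lesssim1$. So $\bar\partial\chi$ is bounded in $H^1$, and by the equation so is $(G\nabla\chi)_3$. These quantities determine $\nabla\chi$, which proves the first bound.

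The field $G\nabla\chi_t+G_t\nabla\chi$ is divergence free and tangent to $\Sigma$, and $[G_t\nabla\chi]_1\lesssim1$. The same argument therefore gives the second bound.

*Step 2: a formula for $\Gamma$.* For a vector field $X$, put
$$(\mathsf L_XG)_{jk}=X\cdot\nabla G_{jk}+G_{jk}\operatorname{div}X-G_{lk}\partial_lX_j-G_{jl}\partial_lX_k .$$
Differentiating $G[\eta\circ\psi]=\det\nabla\psi\,(\nabla\psi)^{-1}(G\circ\psi)(\nabla\psi)^{-T}$ at $\psi=\mathrm{id}$ gives
$$G'(\nabla\eta)\nabla\xi=\mathsf L_{W/J}\,G,$$
because $\xi=(\nabla\eta)W/J$.

Next, integrate $\operatorname{div}\big((G\nabla\theta\cdot\nabla\chi)Y\big)$ over $\Omega$. Since $Y\cdot N=0$ and both $\theta$ and $\chi$ satisfy the Neumann condition,
$$\langle\mathsf L_YG\,\nabla\theta,\nabla\chi\rangle=\int_\Omega\big((Y\cdot\nabla\theta)\mathcal L\chi+(Y\cdot\nabla\chi)\mathcal L\theta\big).$$
The pairing is between $L^2_{x_3}H^{-1}$ and $L^2_{x_3}H^1$. The identity is justified by mollifying $Y$ horizontally, since for fixed $\lambda,\mu$ both $G$ and $\nabla\theta$ are Lipschitz.

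In the same sense, $\langle D\theta,\mathcal L\chi\rangle=-\langle G\nabla D\theta,\nabla\chi\rangle$ and $\langle D\mathcal L\theta,\chi\rangle=-\langle D\Phi,\nabla\chi\rangle$. With (5.7) we obtain
$$\langle\Gamma,\phi\rangle=\big\langle[D,G]\nabla\theta-\mathsf L_YG\,\nabla\theta,\ \nabla\chi\big\rangle .$$
Since $W/J-Y=W^\flat/J$, this has the form
$$\langle\Gamma,\phi\rangle=\langle[D;G,\nabla\theta],\nabla\chi\rangle+\langle r_G\nabla\theta,\nabla\chi\rangle+\langle\nabla W^\flat,F\nabla\theta\nabla\chi\rangle+\langle W^\flat,F\nabla^2\eta\nabla\theta\nabla\chi\rangle.\tag{5.10}$$

*Step 3: the time derivative of (5.10).* For the first two terms we use
$$|\langle[D;g,f],u\rangle|\lesssim[g]_3\|f\|_2[u]_1,\qquad|\langle gf,u\rangle|\lesssim\|g\|\,\|f\|_1[u]_1 .$$
In the first inequality, the term $\bar\partial g\,\bar\partial^3f$ is integrated by parts once horizontally. By (5.4), (5.9) and $[G_t]_3+\|\nabla\theta_t\|_2\lesssim H$, the derivatives of these two terms are $O(H)$.

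For the last two terms we use
$$\|F\nabla\theta\,u\|_1\lesssim[F]_2[u]_1,\qquad\|g\nabla\theta\,u\|\lesssim\|g\|_1[u]_1,$$
together with $\|\nabla^2\eta\|_1\lesssim1$, $\|\nabla^2v\|_1\lesssim H$ and the first line of (5.5). All contributions are then $O(H)$, except those where $\partial_t$ falls on $\nabla\theta$. By the second line of (5.5), those are bounded by a constant times
$$|\nabla W^\flat|_{-1}\|\nabla\theta_t\|_2\|F\nabla\chi\|_1+|W^\flat|_0\|\nabla^2\eta\|_1\|\nabla\theta_t\|_2[\nabla\chi]_1\lesssim\|h\|_{L^2(\Sigma)}H .$$
Taking the supremum over $\phi$ proves the lemma. ∎

We now derive a system of the form (5.2).

**The temperature equation.** Put
$$r=\operatorname{div}(sY)-\partial_t(Y\cdot\nabla\theta)-\Gamma_t=s\operatorname{div}Y-Y\cdot\nabla P_t-Y_t\cdot\nabla\theta-\Gamma_t .$$
The terms $Y\cdot\nabla\theta_t$, for which we have no uniform bound, have cancelled. By (5.6) and Lemma 5.2, $\|r\|\lesssim(1+\|h\|_{L^2})H$. The definition of $\Gamma$ and (5.8) give
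$$D\theta_t=U_t-r+\operatorname{div}(sY),\qquad U_t-\kappa\mathcal LU=DP_t+r.\tag{5.11}$$
Moreover $c_pDP_t=\partial_t(\lambda^2JQ)+f$, where
$$f=[D,J]q_t-J_tDq-\lambda^2\partial_t(\xi\cdot v_t),\qquad\|f\|\lesssim H.$$

Let $\Psi$ solve the Neumann problem
$$\Psi_t-\kappa\mathcal L\Psi=r+f/c_p,\qquad\Psi(0)=U(0).$$
Test its Galerkin approximations with $\Psi_t$. Using $\|G_t\|_\infty\lesssim1$ and (5.8), we get
$$\|\Psi_t\|_{L^2_tL^2}\lesssim(1+M)\big(1+\sup_t\|h\|_{L^2}\big).\tag{5.12}$$
The function $\Theta=U-\Psi$ vanishes at $t=0$. It satisfies the third equation of (5.2) with $f_3=0$ and $f_4=0$.

**The continuity equation.** Set
$$V=W_t-(R/q)\,sY .$$
Then $V\cdot N=h_t$, because $Y$ is tangent to $\Sigma$. Applying $D$ to $qJ=R\theta$ and using (5.4), we find
$$\operatorname{div}W=q^{-1}\big(RD\theta-\lambda^2JQ+\lambda^2\xi\cdot v_t-[D;q,J]\big)-r_J .$$
Differentiate in time and insert (5.11). This gives the second equation of (5.2), with
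$$\|f_2\|\lesssim H+\|r\|+\|\Psi_t\|+\|\Theta\| .$$

**The momentum equation.** Applying $D$ to $(\nabla\eta)^Tv_t+J\nabla\pi=0$ gives
$$a^{-1}\xi_{tt}+\nabla Q=\xi_i\nabla(\partial_tv_i/J)-J^{-1}\big(DJ\,\nabla\pi+[D;(\nabla\eta)^T,v_t]+[D;J,\nabla\pi]\big).$$
The right side is $O(H)$ in $L^2$. So are $W_{tt}-a^T\xi_{tt}$ and $\partial_t(sY/q)$, since $\|a_{tt}\|_\infty+\|s_t\|_\infty\lesssim H$. Hence the first equation of (5.2) holds with $\|f_1\|\lesssim H$.

**The energy estimate.** We have $e(0)\lesssim1$ and $\|Q\|\lesssim H$. Lemma 5.1 and (5.12) give
$$\sup e\lesssim(1+M)^2\big(1+\sup e^{1/2}\big).$$
Since $\|Dv\|\lesssim1+\|V\|$, we conclude that
$$\|v\|_4+\|\bar\partial^4\eta\cdot aN\|_{L^2(\Sigma)}\lesssim(1+M)^2.\tag{5.13}$$

### 5.4 Vorticity

We claim that $[\![\omega_t]\!]\lesssim H^2$. In (2.4) we have $[\![R/q]\!]\lesssim1$ and $[\![\bar\partial\theta\,\nabla\pi]\!]\lesssim H^2$. It remains to treat $f=\partial_3\theta\,\bar\partial\pi$.

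Lemma 2.1(iii) gives $\|f\|_3\lesssim H$. For the other parts of the norm we use $\bar\partial\pi|_\Sigma=0$:
$$
\begin{aligned}
\|f\|_{L^\infty_{x_3}W^{2,4}}&\lesssim\|\nabla\theta\|_\infty[\nabla\pi]_3+[d\partial_3\theta]_3\|\bar\partial\pi/d\|_\infty,\\
\|\partial_3f\|_1&\lesssim\|d\partial_3^2\theta\|_2\,|\bar\partial\pi/d|_1+\|\nabla\theta\|_1[\nabla\pi]_3,\\
\|\sqrt d\,\partial_3f\|_2&\lesssim\|d\partial_3^2\theta\|_2\,|\bar\partial\pi/\sqrt d|_2+|\sqrt d\,\partial_3\theta|_2\|\nabla\pi\|_3 .
\end{aligned}
$$
The first line is Moser's inequality in $W^{2,4}(\mathbb T^2)$ at fixed $x_3$. By Lemma 2.1(i) and (iv), each right side is $O(H^2)$.

Thus $[\![\omega]\!]\lesssim1+M^2$. Together with (5.3) and (5.13), this proves (5.1).

## 6. Proof of Theorem A

### 6.1 Closing the estimates

Under (2.8), Proposition 4.4 and (5.1) give
$$M\le C_1\big(1+\sqrt T(1+M)^2\big),\qquad C_1=C_1(K).$$
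Choose $T_0\le1$ so that $T_0^{1/4}(3C_1)^{3/2}\le\delta$ and $\sqrt{T_0}(1+3C_1)^2\le1$.

If $T\le T_0$ and $M\le3C_1$, then (2.8) holds by Hölder's inequality, and so $M\le2C_1$. The quantity $M$ is continuous in $T$ and vanishes at $T=0$. Hence $M\le2C_1$ and $E\lesssim1$ as long as the strong solution exists within $[0,T_0]$.

Lemma 3.1 then gives (1.3). The Hölder bound follows by interpolation from $[\nabla\eta]_3+\|\partial_3\nabla\eta\|_1\lesssim1$.

### 6.2 Continuation

Suppose that the maximal existence time satisfies $T^*\le T_0$. We show that $\mathcal E$ stays bounded. In this subsection "bounded" means bounded on $[0,T^*)$ by a constant that may depend on $\lambda$, $\mu$ and the data.

*Step 1: one normal derivative.* For $Z=\partial_t^j\bar\partial^\alpha$ of order at most three, (2.2) gives
$$\kappa\langle Z\Phi,\nabla Z\theta\rangle=-\langle Zs,Z\theta\rangle .$$
The norms $\|s\|_2$, $\|s_t\|_1$, $\|s_{tt}\|$ and $\|s_{ttt}\|$ are bounded. So is the commutator (4.3), by step 1 of Proposition 4.4. If $\alpha\ne0$, move one horizontal derivative from $s$ to $\theta$. It follows that $\|\nabla Z\theta\|$ and $\|Z\Phi\|$ are bounded.

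Lemma 4.1, (3.6) and the inequality $\|\nabla v\|_3\lesssim E+\|J_t\|_3$ hold at each time. Therefore
$$\sum_{j=0}^4\|\partial_t^j(v,\theta,q)\|_{4-j,1}\quad\text{is bounded.}\tag{6.1}$$

*Step 2: all normal derivatives.* Define
$$\|f\|_{(0)}=\sum_{j\le3}[\partial_t^jf]_{3-j},\qquad\|f\|_{(k)}=\sum_{j+|\alpha|\le3,\ \alpha_3\le k}\|\partial_t^j\partial^\alpha f\|\quad(k=1,2,3).$$
A smooth function $\mathcal F$ preserves bounds in $\|\cdot\|_{(0)}$, and
$$\|\mathcal F(f)\|_{(k)}\le C(\|f\|_{(k-1)})\,(1+\|f\|_{(k)}).\tag{6.2}$$
For $k=1$, apply Lemma 2.1(ii) to $\mathcal F'(f)\partial_3f$. For $k=2,3$, use the chain rule with $\|(f,f_t,\bar\partial f)\|_\infty\lesssim\|f\|_{(1)}$ and $\|\partial_3f\|_\infty\lesssim\|f\|_{(2)}$.

Let $u=(\nabla\eta,\omega)$. Let $z$ consist of $\Phi_3$ and of $f,f_t,\bar\partial f$ for $f=v,\theta,q$. By (2.3), (2.5) and the definition of $\Phi_3$, the gradients $\nabla(v,\theta,q)$ are smooth functions of $(u,z)$. With (2.4), this gives an ordinary differential equation
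$$u_t=\mathcal F(u,z).$$

By Step 1, $\|z\|_{(1)}$ is bounded. So is $\|u\|_{(0)}$: use (3.3), the bound $[\omega]_3\le E$, and the fact that $\omega_t$ is a smooth function of $(\nabla\eta,z)$.

Suppose that $\|u\|_{(k-1)}$ and $\|z\|_{(k)}$ are bounded. Then (6.2) and Gronwall's lemma bound $\|u\|_{(k)}$, and hence also $\|\nabla(v,\theta,q)\|_{(k)}$ and $\|\Phi\|_{(k)}$. If $k<3$, it follows from (6.1) and
$$\partial_3\Phi_3=s/\kappa-\partial_1\Phi_1-\partial_2\Phi_2$$
that $\|z\|_{(k+1)}$ is bounded. By induction, $\|\nabla(\eta,v,\theta,q)\|_{(3)}$ is bounded.

*Step 3: the extra regularity of the temperature.* For $j=1,2,3$,
$$\operatorname{div}\big(G\nabla\partial_t^j\theta+[\partial_t^j,G]\nabla\theta\big)=\kappa^{-1}\partial_t^js,$$
with zero normal flux. By Step 2, $G$ is bounded in $H^3$, the commutator in $H^{4-j}$, and the right side in $H^{3-j}$. Elliptic regularity for the Neumann problem bounds $\partial_t^j\theta$ in $H^{5-j}$.

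Thus $\mathcal E$ is bounded. The embedding, positivity and Taylor conditions hold uniformly, and the solution satisfies (1.2) at every time. The Gu–Wang theorem, applied at a time close to $T^*$, extends the solution beyond $T^*$. This contradiction proves Theorem A. ∎

## 7. Proof of Theorem B

We return to the original labels. The data are bounded in $H^4$, so they converge in $C^2$.

By (1.3) and the Arzelà–Ascoli theorem, every subsequence has a further subsequence along which $(\eta,\nabla\eta,v,\pi,\theta)$ converges uniformly. Also $\mu G\nabla\theta\to0$ uniformly. The limit therefore solves the Euler problem and satisfies (1.3).

We prove (1.4) for any two solutions satisfying (1.3) whose initial maps are close in $C^1$. The first has parameters $(\lambda,\mu)$ with $\mu\ge0$, and the second has parameters $(\lambda_0,0)$. Taking equal parameters and data then gives $\Omega_t=\Omega_t'$, $u=u'$ and $\rho=\rho'$. This proves uniqueness, and hence convergence of the whole sequence.

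**The local inequality.** Let $\gamma=c_p/c_v$, $D_t=\partial_t+u\cdot\nabla$ and $\sigma=\log\rho-\gamma^{-1}\log q$. In Eulerian variables,
$$\rho D_tu+\nabla\pi=0,\qquad\frac{\lambda^2}{\gamma q}D_t\pi+\operatorname{div}u=\mathcal S,\qquad D_t\sigma=-\mathcal S,\qquad\mathcal S=\frac{(\gamma-1)\mu}{\gamma q}\Delta\theta .$$
Put $w=u-u'$, $\varpi=\pi-\pi'$, $\varsigma=\sigma-\sigma'$ and $\Lambda=|\lambda^2-\lambda_0^2|$. Define
$$\mathfrak e=\tfrac12\Big(\rho|w|^2+\frac{\lambda_0^2\varpi^2}{\gamma q}+\varsigma^2\Big).$$
We have $|q-q'|+|\rho-\rho'|\lesssim|\varsigma|+\lambda_0^2|\varpi|+\Lambda$. Subtracting the two systems gives, on $\Omega_t\cap\Omega_t'$,
$$D_t\mathfrak e+\operatorname{div}(\varpi w)\le k(t)(\mathfrak e+\Lambda)+(\varpi-\varsigma)\mathcal S.\tag{7.1}$$
Here $k=C(1+\|\nabla\pi_t\|_\infty+\|\nabla\pi_t'\|_\infty)$, with Lagrangian norms, so $\int k\lesssim1$.

**The geometry.** Let $\chi=\min(1,d\circ\eta^{-1}/\varepsilon)$ in $\Omega_t$ and $\chi=0$ outside. Define $\chi'$ in the same way. Then $D_t\chi=0$ and $D_t\chi'=w\cdot\nabla\chi'$, and both gradients are bounded in $L^1$.

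For small $T_0$, both flow maps stay $C^1$-close to the embedding $\eta_0'$. For small $\varepsilon$ this has two consequences.

* The function $\chi(1-\chi')$ is supported where $\pi\gtrsim d\circ\eta^{-1}$. Since $D_t\pi$ vanishes on $\partial\Omega_t$, we have $|D_t\pi|\lesssim k\pi$ there. The same holds with the two solutions exchanged.
* A Lipschitz extension $X$ of $\nabla(d\circ(\eta_0')^{-1})$ satisfies $X\cdot\nabla\chi\gtrsim|\nabla\chi|$ and $X\cdot\nabla\chi'\gtrsim|\nabla\chi'|$.

**The integrated inequality.** Differentiate
$$\mathcal D_\varepsilon=\int\big(\chi\chi'\mathfrak e+\chi(1-\chi')\pi+\chi'(1-\chi)\pi'\big)$$
in time. Three contributions need comment.

First, the flux in (7.1) contributes
$$\int\varpi\,w\cdot\nabla(\chi\chi')=\int\pi\chi\,w\cdot\nabla\chi'-\int\pi'\chi'\,w\cdot\nabla\chi+O(\varepsilon),$$
because each pressure vanishes on its own boundary. These two integrals cancel exactly with the terms produced by the cutoffs in the last two parts of $\mathcal D_\varepsilon$.

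Second, the cutoffs in the first part contribute $\int\chi\mathfrak e\,w\cdot\nabla\chi'$. Since $\sqrt{\mathfrak e}$ is uniformly bounded and Lipschitz, its absolute value is at most
$$C\int\mathfrak e^{3/2}X\cdot\nabla(\chi\chi')=-C\int\chi\chi'\operatorname{div}(\mathfrak e^{3/2}X)\lesssim\int\chi\chi'\mathfrak e .$$

Third, one integration by parts and $\|\nabla\theta\|_\infty\lesssim1$ give $\int\chi\chi'(\varpi-\varsigma)\mathcal S=O(\mu)$.

Hence $\frac d{dt}\mathcal D_\varepsilon\lesssim k(\mathcal D_\varepsilon+\Lambda)+\mu+\varepsilon$. Apply Gronwall's lemma and let $\varepsilon\to0$. The limit of $\mathcal D_\varepsilon$ is comparable to $\mathcal D$ up to $O(\Lambda^2)$, so (1.4) follows. ∎

## 8. Proof of Proposition C

### Part 1

Take $\eta_0=\mathrm{id}$ and put $z=x_3-\frac12$. Let $\theta_0(z)>0$ be any smooth even function equal to $\bar p/R$ for $|z|\ge\frac14$. Put $\beta=R\theta_0/\bar p$, $c=(\gamma-1)/(\gamma\bar p)$ and $\nu=c\mu\theta_0'$.

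Let $k\in2\pi\mathbb N$. Let $\alpha(z)$ be smooth and even, supported in $|z|>\frac14$, and equal to $e^{k(z-1/2)/3}$ near $z=\frac12$. Set
$$v_0=\big(-k^{-1}\alpha'\sin kx_1,\ 0,\ \alpha\cos kx_1+\nu\big),\qquad q_0=\bar p\,e^{\lambda^2\Pi/\bar p},$$
where $\Pi$ is independent of $\lambda$ and is chosen below.

We have $q_t=(\gamma-1)\mu\Delta_A\theta-\gamma q\operatorname{div}_Av$. So $q_t(0)$ vanishes at $\lambda=0$. A direct computation shows that $q_{tt}(0)$ vanishes at $\lambda=0$ exactly when
$$-\operatorname{div}(\beta\nabla\Pi)=(\alpha\alpha')'+(\alpha'^2-\alpha\alpha'')\cos2kx_1+(c\mu\theta_1'-\nu\nu')',\tag{8.1}$$
where $\theta_1=\mu\beta\theta_0''/c_p$.

We solve (8.1) by
$$\Pi=\tfrac12(1-\alpha^2)+\Pi_1(z)+\zeta(z)\cos2kx_1,$$
where
$$\beta\Pi_1'=\nu\nu'-c\mu\theta_1',\qquad(\beta\zeta')'-4k^2\beta\zeta=\alpha\alpha''-\alpha'^2 .$$
Since $\Pi_1'$ is odd, we can take $\Pi_1$ supported in $|z|\le\frac14$. There is an even solution $\zeta$ vanishing near $|z|=\frac12$ provided that
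$$\int_0^{1/2}(\alpha\alpha''-\alpha'^2)\,y\,dz=0,\tag{8.2}$$
where $y$ is the even solution of $(\beta y')'=4k^2\beta y$ with $y(\frac12)=1$.

*Arranging (8.2).* For $z\ge0$ take $\alpha(z)=\alpha_*(k(z-\frac12))$, where $\alpha_*$ has compact support in $(-\infty,0]$ and equals $e^{\tau/3}$ near $\tau=0$. We have $y>0$ and $y'\ge0$ at $z=\frac14$. Hence $y(\frac12+\tau/k)\to e^{2\tau}$ locally uniformly as $k\to\infty$.

With $f=e^\tau\alpha_*$, the integral in (8.2), divided by $k$, therefore tends to
$$\int_{-\infty}^0(ff''-f'^2)=\frac43-2\int_{-\infty}^0f'^2 .$$
This takes both signs as $\alpha_*$ varies. Fix one profile of each sign and take $k$ large. Some convex combination of the two profiles then satisfies (8.2).

*Uniform bounds.* The data are smooth in $(x,\lambda^2,\mu)$, and $q_t(0),q_{tt}(0)=O(\lambda^2)$ in every $C^n$. By the equations, $\partial_t^j(\theta,q)(0)$ is bounded for $j\le4$, $\partial_t^jv(0)$ is bounded for $j\le3$, and $\partial_t^4v(0)=O(\lambda^{-2})$. So $I$ is bounded. On $\Sigma$ we have $\pi_0=0$ and $-\partial_N\pi_0=k/3$.

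*Compatibility.* We work near $\Sigma$ at $t=0$, for any $\lambda>0$. There $\theta_0$ is constant, and
$$\operatorname{div}v_0=0,\qquad v_t=-\nabla\Pi,\qquad\Delta\Pi+\operatorname{tr}\big((\nabla v_0)^2\big)=0.$$
It follows that $q_t,\theta_t,q_{tt},\theta_{tt}$ vanish there. The derivatives $q_{ttt}$ and $\theta_{ttt}$ are multiples of
$$\partial_t^2(\operatorname{div}_Av)=\Delta v_0\cdot\nabla\Pi+4\nabla v_0:\nabla^2\Pi+2\operatorname{tr}\big((\nabla v_0)^3\big)=(v_0)_3\,\partial_3\Pi\,\Big(\frac{k^2}9-k^2+\frac{8k^2}9\Big)=0 .$$
Hence (1.2) holds for all $\lambda$ and $\mu$.

### Part 2

Let $q_0(x_3)>0$ be smooth and equal to $\bar p+\operatorname{dist}(x,\Sigma)$ near $\Sigma$. Take
$$\theta_0=1,\qquad\eta_0=\Big(x_1,x_2,\int_0^{x_3}R/q_0\Big),\qquad v_0=\varphi(x_3)e_3,$$
with $\varphi\in C_c^\infty(0,\varepsilon)$ and $\|\varphi\|_{C^{10}}\le1$.

Near $\Sigma$ these are the data of the exact solution $q=q_0$, $\theta=1$, $v=-t\nabla q_0$. So they are compatible for every $\mu$. They are $K$-admissible, with $\mathcal E(0)\le K$, for a $K$ independent of $\mu,\varepsilon,\varphi$.

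By uniqueness the solutions are one-dimensional. Their limit as $\mu\to0$ is Lipschitz and satisfies
$$\theta=(q/q_0)^{R/c_p},\qquad v_t+\partial_3q=0,\qquad q_t+\mathsf c^2\partial_3v=0,$$
where $\mathsf c=\mathsf c(x_3,q)>0$ is smooth.

Suppose that $\theta$ stays bounded in $L^2(0,T;H^2)$ along some sequence $\mu\to0$. Then the limit has $\partial_3\theta=0$ at $x_3=0$. This forces $\partial_3q=1$ and $v=-t$ there for $t\le T$.

Assume that this happens both for $\varphi=0$ and for some $\varphi\ne0$. The differences $\tilde v,\tilde q$ of the two limits then vanish at $x_3=0$. The functions $r_\pm=\tilde v\pm\tilde q/\mathsf c$ satisfy
$$(\partial_t\pm\mathsf c\,\partial_3)r_\pm=O(|r_+|+|r_-|),\qquad r_\pm(0)=\varphi,\qquad r_+=r_-\ \text{ on }\Sigma .$$
Hence $\|r_\pm\|_\infty\lesssim\|\varphi\|_\infty$.

Follow the characteristic of $r_-$ from a maximum point of $|\varphi|$. It reaches $x_3=0$ at a time $O(\varepsilon)$, and there $|r_-|\ge(1-C\varepsilon)\|\varphi\|_\infty$. For $\varepsilon$ small depending on $T$, this contradicts the vanishing of $\tilde v$ and $\tilde q$. So for at least one of the two data, $\|\theta\|_{L^2(0,T;H^2)}\to\infty$. ∎
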